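# Escape of mass and entropy in nonpositive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velozo proved that, for the geodesic flow of a pinched negatively curved manifold, the entropy lost through escape of mass is at most the escaped mass times the entropy at infinity. We prove this inequality, with an arbitrary continuous potential, for every discrete group of isometries of a proper CAT(0) space. It follows from an exact duality formula. We show that the entropy inequality is optimal for non-elementary rank one groups, and for Zariski dense groups acting on symmetric spaces of any rank. In Velozo's own setting we prove his conjecture on pressure, and we sharpen his inequality by giving each end its own optimal constant.

## 1. Introduction

For a finite invariant measure $\mu$ of mass $|\mu|$, put $h(\mu)=|\mu|\,h_{\mu/|\mu|}$, with $h(0)=0$. Put $P_F(\mu)=h(\mu)+\int F\,d\mu$.

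### 1.1. Previous results

Let $M$ be a non-elementary pinched negatively curved manifold. Let $\mu_j$ be probability measures, invariant under the geodesic flow, that converge vaguely to $\mu$. Extending [EKP, RV], Velozo [V, Theorem 1.1] proved
$$\limsup_j h(\mu_j)\le h(\mu)+(1-|\mu|)\,\delta_\infty ,\tag{1}$$
where $\delta_\infty$ is the entropy at infinity (see also [ST]). For bounded uniformly continuous $F$ he conjectured [V, Conjecture 5.5] that
$$\limsup_j P_F(\mu_j)\le P_F(\mu)+(1-|\mu|)\,\delta^F_{\Gamma,\infty},\tag{2}$$
where $\delta^F_{\Gamma,\infty}$ is a weighted critical exponent at infinity, recalled in §7.

Gouëzel, Schapira and Tapie [GST, Theorem 1.3] treated Hölder potentials in pinched negative curvature with bounded curvature derivatives. Their bound has the larger term $|\mu|P(F)$ in place of $P_F(\mu)$, and they ask for the sharper inequality. Analogues are known for countable Markov shifts and their suspensions [ITV, IJV], and for particular diagonal flows on spaces of lattices [EK, KKLM].

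Recent work beyond pinched curvature concerns maximizing measures.

- Florio, Schapira and Vaugon [FSV] construct measures of maximal entropy for a class of expansive flows.
- Climenhaga, Thompson and Wang [CTW] prove existence and uniqueness of equilibrium states under expansivity, specification and strong positive recurrence. This covers CAT(−1) spaces.
- Liu and Liu [LL] prove that on rank one manifolds with finite critical exponent, the supremum of the entropies equals that exponent. They also characterize when it is attained.

To my knowledge, (2) has remained open, and (1) has not been proved in general nonpositive curvature. Velozo remarks that his strategy applies in rank one. However, his abstract theorem requires ergodic measures to be dense, which can fail in the presence of flat strips [CS].

### 1.2. Results

Let $X$ be a proper CAT(0) space with base point $o$. Let $\Gamma$ be a discrete group of isometries, possibly with torsion. Let $GX$ be the space of unit speed geodesic lines, with the metric
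$$\hat d(c,c')=\sup_t e^{-|t|}d(c(t),c'(t))$$
and the flow $\phi_tc=c(\cdot+t)$. Put $T=\phi_1$, and let $p:GX\to Y=\Gamma\backslash GX$ be the projection. For a nonpositively curved manifold $M=\Gamma\backslash X$ we have $Y=T^1M$. Functions on $Y$ are also viewed as functions on $GX$, and $S_ng=\sum_{i<n}g\circ T^i$.

For compact $V\subset GX$ put $V_{n,\gamma}=V\cap T^{-n}\gamma V$. For compact $K\subset Y$ and locally bounded $g:Y\to\mathbb R$, put
$$\Sigma_n(g;V,K)=\sum_{\gamma\in\Gamma}\sup\bigl\{e^{S_ng(z)}: z\in V_{n,\gamma},\ p(T^iz)\notin K\text{ for }0<i<n\bigr\},$$
where an empty supremum contributes $0$. Define $\delta(g;V,K)=\limsup_n\frac1n\log\Sigma_n(g;V,K)$, and
$$\delta(g)=\sup_V\delta(g;V,\emptyset),\qquad \delta_\infty(g)=\inf_K\sup_V\delta(g;V,K).\tag{3}$$

The supremum over $V$ matters in nonpositive curvature. In the product of a closed hyperbolic surface with $\mathbb R$, no geodesic leaves a slab and returns, yet measures of positive entropy escape.

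We have $\delta_\infty(0)\le\delta(0)\le\delta_\Gamma$, where $\delta_\Gamma$ is the critical exponent of $\Gamma$. This is finite, for example, for manifolds with curvature bounded below.

For continuous $F:Y\to\mathbb R$ put $f=\int_0^1F\circ\phi_t\,dt$. Let $\mathcal M_F$ be the set of flow-invariant measures of mass at most $1$ for which $F$ is integrable. We use the convention $0\cdot(-\infty)=0$.

**Theorem A.** *Let $X$ and $\Gamma$ be arbitrary, and let $F$ be continuous with $\delta_\infty(f)<\infty$. For every $\mu\in\mathcal M_F$,*
$$P_F(\mu)+(1-|\mu|)\,\delta_\infty(f)=\inf_{\psi\in C_c(Y)}\Bigl\{\delta(f+\psi)-\int\psi\,d\mu\Bigr\}.\tag{4}$$
*Consequently, if probability measures $\mu_j\in\mathcal M_F$ converge vaguely to $\mu\in\mathcal M_F$, then*
$$\limsup_jP_F(\mu_j)\le P_F(\mu)+(1-|\mu|)\,\delta_\infty(f).\tag{5}$$

In particular, entropy is upper semicontinuous on invariant probability measures whenever $\delta_\Gamma<\infty$.

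Let $P(F)$ be the supremum of $P_F$ over probability measures in $\mathcal M_F$. Let $P_\infty(F)$ be the supremum of $\limsup_j P_F(\nu_j)$ over sequences of such measures tending vaguely to $0$. These suprema are $-\infty$ when taken over the empty set.

Call $F$ *slowly oscillating* if for all $D,\varepsilon>0$ there is a compact $K$ such that $|F(c)-F(c')|\le\varepsilon$ whenever $pc\notin K$ and $d(c(0),c'(0))\le D$. An isometry has *rank one* if it translates a geodesic line that bounds no flat half-plane.

**Theorem B.** *Assume one of the following:*

- *(i) $\Gamma$ contains a rank one isometry and fixes no point of $\partial X$;*
- *(ii) $X$ is a symmetric space of noncompact type and $\Gamma\cap\mathrm{Isom}_0(X)$ is Zariski dense in $\mathrm{Isom}_0(X)$.*

*Assume also one of the following:*

- *(a) $F$ is bounded, continuous and slowly oscillating, for example $F=0$;*
- *(b) $X$ is CAT($\kappa$) for some $\kappa<0$, and $F$ is uniformly continuous, possibly unbounded.*

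*Then $\delta(f)=P(F)$. If this number is finite, then $\delta_\infty(f)=P_\infty(F)$. If moreover $P_\infty(F)>-\infty$, then for every $\mu\in\mathcal M_F$ some sequence attains equality in (5).*

By rank rigidity [Ba, Chapters III–IV] and the Borel density theorem, (i) or (ii) holds for every complete finite-volume nonpositively curved manifold of dimension at least two with irreducible universal cover. Case (b) gives the inequality requested in [GST], for measures that integrate $F$, with no lower bound or derivative bound on the curvature.

The next result improves (1) even for hyperbolic manifolds. Let $\overline M=M\cup\mathcal E$ be the end compactification of $M=\Gamma\backslash X$, and let $\pi:Y\to M$ be the footpoint map. For open $U\subset\overline M$, define $\delta_U$ like $\delta(0)$, using only those $z\in V_{n,\gamma}$ with $\pi p(T^iz)\in U$ for $0<i<n$. For an end $e$ put $\delta_e=\inf_{U\ni e}\delta_U$.

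**Theorem C.** *Suppose $M$ is noncompact and $\delta(0)<\infty$. Then $\max_e\delta_e=\delta_\infty(0)$. Let invariant probability measures $\mu_j$ converge vaguely to $\mu$, and suppose $\pi_*\mu_j\to\pi_*\mu+\lambda$ on $\overline M$, where $\lambda$ is a measure on $\mathcal E$. Then*
$$\limsup_jh(\mu_j)\le h(\mu)+\int_{\mathcal E}\delta_e\,d\lambda(e).$$
*Under (i) or (ii), some sequence attains equality for every pair $(\mu,\lambda)$ of total mass one for which the right side is finite.*

**Corollary D.** *Velozo's conjecture (2) is true.*

Some hypotheses are needed in Theorem B. A cyclic parabolic group acting on $\mathbb H^2$ has $\delta_\infty(0)=1/2$, but its geodesic flow has no invariant probability measure.

Formula (4) is a noncompact counterpart of the classical duality between entropy and pressure [W, Theorem 9.12]. We construct a nearly optimal $\psi$ explicitly, from code lengths for blocks of returns to a compact set. The difficulty in Theorem B is that orbit segments can be glued only with a bounded error, which may push an escaping orbit back into a compact set. Section 3 deals with this.

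## 2. The duality formula

In §§2–3 we replace $GX$ by any locally compact second countable Hausdorff space $Z$. The countable group $\Gamma$ acts properly discontinuously on $Z$ and commutes with a homeomorphism $T$. Measures on $Y=\Gamma\backslash Z$ are only assumed $T$-invariant.

Write $\Sigma=\sum_{n\ge1}\Sigma_n$. Then $\delta(g;V,K)<0$ implies $\Sigma(g;V,K)<\infty$, which implies $\delta(g;V,K)\le0$. We use five elementary facts.

**(E1)** Call $(n,\gamma)$ a *label* of the orbit segment $z,\dots,T^nz$ if $z\in V_{n,\gamma}$. Suppose also that $T^tz\in\eta V$, with $0<t<n$. Then the two pieces have labels $(t,\eta)$ and, after translation, $(n-t,\eta^{-1}\gamma)$. So when a segment is cut at visits to $pV$, the labels of the pieces multiply, in the semigroup $\mathbb N\times\Gamma$, to the label of the whole.

**(E2)** The set $J=\{\eta:\eta V\cap V\ne\emptyset\}$ is finite. If $p(V_{n,\gamma})$ meets $p(V_{n,\gamma'})$, then $\gamma'\in J\gamma J$.

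**(E3)** Given a finite measure $\mu$, there are arbitrarily large compact sets $V$ with $\mu(p\,\partial V)=0$. Indeed, take $V=\{\theta\le r\}$ for a proper continuous $\theta:Z\to[0,\infty)$. Each point of $Y$ lies in $p\{\theta=r\}$ for only countably many $r$, so almost every $r$ works by Fubini's theorem.

**(E4)** If $\psi$ is bounded and tends to $0$ at infinity, then $\delta_\infty(g)=\delta_\infty(g+\psi)\le\delta(g+\psi)$.

**(E5)** A bounded, compactly supported, $\mu$-a.e. continuous function can be approximated from below, in $L^1(\mu)$, by functions in $C_c(Y)$.

Let $\mu^K$ denote the restriction of $\mu$ to $\bigcup_{i\in\mathbb Z}T^iK$.

**Proposition 1.** *Let $f$ be continuous and $\mu$-integrable. Let $V$ be compact with $\mu(p\,\partial V)=0$, and put $K=pV$. Suppose $B:=\Sigma(f;V,K)<\infty$. For every $\varepsilon>0$ there is a bounded, $\mu$-a.e. continuous Borel function $\psi$, vanishing off $K$, such that*
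$$\Sigma(f+\psi;V,\emptyset)<\infty,\qquad -\int\psi\,d\mu\le P_f(\mu^K)+\varepsilon .$$

*Proof.* Let $\tau_L$ be the time of the $L$-th return to $K$, and let $T_K$ be the first return map. For $a=(n,\gamma)$ put
$$A^L_a=p(V_{n,\gamma})\cap\{\tau_L=n\},\qquad w_L(a)=\sup_{A_a^L}e^{S_nf}.$$
We discard labels with $A_a^L=\emptyset$. Then $\sum_aw_1(a)=B$, and (E1) gives $\sum_aw_L(a)\le B^L$.

If $\mu(K)=0$, put $m=0$ and $L=1$, and omit Steps 1 and 3. Otherwise put $m=\mu|_K/\mu(K)$, which is $T_K$-invariant. The formulas of Kac and Abramov [Ab], extended by ergodic decomposition, give
$$\int_KS_{\tau_L}f\,d\mu=L\int f\,d\mu^K,\qquad \mu(K)\,h_m(T_K)=h(\mu^K).\tag{6}$$
The first integral converges absolutely.

*Step 1: the entropy of the labels.* Let $\mathcal Q_L$ be the partition of $K$ according to the finite set $\{a:y\in A^L_a\}$. We claim that
$$\limsup_L\tfrac1LH_m(\mathcal Q_L)\le h_m(T_K).\tag{7}$$

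Choose a Borel section $\sigma:K\to V$. Choose a measurable $\eta:K\to\Gamma$ with $T^{\tau_1(y)}\sigma(y)=\eta(y)\sigma(T_Ky)$ almost everywhere. Let $\mathcal B$ be the partition according to $b(y)=(\tau_1(y),\eta(y))$. Since $y\in A^1_{b(y)}$, Gibbs' inequality gives
$$H_m(\mathcal B)\le-\int\log\frac{w_1(b(y))}{B}\,dm\le\log B-\int S_{\tau_1}f\,dm<\infty .$$

An atom of $\bigvee_{i<L}T_K^{-i}\mathcal B$ lies in a single set $A^L_a$, namely the one with $a=b(y)b(T_Ky)\cdots b(T_K^{L-1}y)$. By (E2) it meets at most $2^{|J|^2}$ atoms of $\mathcal Q_L$. Hence
$$H_m(\mathcal Q_L)\le H_m\Bigl(\bigvee_{i<L}T_K^{-i}\mathcal B\Bigr)+|J|^2\log2,$$
which proves (7).

*Step 2: definition of $\psi$.* Fix $L$. Take $N$ so large that the labels $a=(n,\gamma)$ with $n>N$ have total $w_L$-weight at most $1/4$. For these labels put $q(a)=w_L(a)$.

Only finitely many labels have $n\le N$, and $\sum_am(A_a^L)\le|J|^2$ by (E2). For these labels we can therefore choose positive numbers
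$$q(a)\ge \frac{m(A^L_a)}{8|J|^2}$$
with sum at most $1/4$. Altogether $\sum_a q(a)\le1/2$.

For $y\in K$ with $\tau_L(y)\le N$, define
$$\psi(y)=\frac1L\Bigl(\min_{a:\,y\in A^L_a}\log q(a)-S_{\tau_L}f(y)\Bigr).$$
Put $\psi=0$ elsewhere. Then $\psi$ is bounded, and for every label $a$,
$$S_{\tau_L}f+L\psi\le\log q(a)\quad\text{on }A_a^L.\tag{8}$$
If the orbit of $y$ avoids $p\,\partial V$, then each of the functions $1_K\circ T^i$ and $1_{p(V_{n,\gamma})}$ is constant near $y$. So $\psi$ is continuous $\mu$-almost everywhere.

*Step 3: the integral.* If $y\in A^L_a$, then $m(A^L_a)\ge m(\mathcal Q_L(y))$. Therefore
$$-\int\psi\,d\mu\le\frac{\mu(K)}L\bigl(H_m(\mathcal Q_L)+\log(8|J|^2)\bigr)+\frac1L\int_{K\cap\{\tau_L\le N\}}S_{\tau_L}f\,d\mu .$$
Choose first $L$ and then $N$ large. By (6) and (7), the right side is at most $P_f(\mu^K)+\varepsilon$.

*Step 4: the count.* Let $z\in V_{n,\gamma}$. Let $y_0,\dots,y_r$ be the successive visits of $pz$ to $K$ during $[0,n]$. Then $S_n\psi(z)=\sum_{i<r}\psi(y_i)$. For some residue $j\in\{0,\dots,L-1\}$,
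$$S_n\psi(z)\le L\sum_{i<r,\ i\equiv j\bmod L}\psi(y_i).$$

Cut the segment into fewer than $L$ single returns, then $k\ge0$ blocks of $L$ returns starting at indices congruent to $j$, then fewer than $L$ single returns. At most one index in the last sum does not start a block. By (8), $e^{S_n(f+\psi)(z)}$ is at most $e^{L\|\psi\|_\infty}$ times the product of the $w_1$-weights of the single returns and the $q$-weights of the blocks.

By (E1), the labels of the pieces determine $(n,\gamma)$. Summing over all lists of labels gives
$$\Sigma(f+\psi;V,\emptyset)\le e^{L\|\psi\|_\infty}\Bigl(\sum_{i<L}B^i\Bigr)^2\sum_{k\ge0}2^{-k}<\infty.\qquad\square$$

Let $\rho$ be a metric on the one-point compactification $\hat Y$, and put $\rho_n(y,y')=\max_{0\le i<n}\rho(T^iy,T^iy')$. The only geometric input for (4) is the following property.

**(H)** For every compact $V$ and every $\varepsilon>0$ there is $C$ such that each set $p(V_{n,\gamma})$ is covered by $C$ sets of $\rho_n$-diameter less than $\varepsilon$.

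**Lemma 2.** *Assume (H). Then $P_g(\nu)\le\delta(g)$ for every invariant probability measure $\nu$ and every continuous $g\in L^1(\nu)$.*

*Proof.* This is the usual covering argument. By ergodic decomposition we may assume that $\nu$ is ergodic. Choose $V$ with $\nu(pV)>3/4$, and let $t<\int g\,d\nu$. For large $n$, the set
$$E_n=pV\cap T^{-n}pV\cap\{S_ng\ge nt\}$$
has measure greater than $1/2$. It is covered by the sets $p(V_{n,\gamma})$ that meet it, and there are at most $e^{-nt}\Sigma_n(g;V,\emptyset)$ of these.

Katok's formula [Ka, Theorem 1.1], applied on $\hat Y$, says that $h(\nu)$ is the limit as $\varepsilon\to0$ of the exponential growth rate of the number of $\rho_n$-balls of radius $\varepsilon$ needed to cover a set of measure $1/2$. With (H) it gives $h(\nu)\le\delta(g)-t$. $\square$

**Theorem 3.** *Assume (H). Let $f$ be continuous with $\delta_\infty(f)<\infty$. Let $\mu$ be invariant, with $|\mu|\le1$ and $f\in L^1(\mu)$. Then (4) holds with $P_f(\mu)$ in place of $P_F(\mu)$.*

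*Proof.* Let $I$ denote the infimum in (4). We first show that $I\le P_f(\mu)+(1-|\mu|)s$ for each real $s>\delta_\infty(f)$. Replacing $f$ by $f-s$, we may assume $s=0$.

Fix $\varepsilon>0$. Choose $V$ as in (E3), so large that $K=pV$ satisfies
$$\sup_W\delta(f;W,K)<0,\qquad \int_{Y\setminus K}|f|\,d\mu\le\varepsilon.$$
Then $P_f(\mu^K)\le P_f(\mu)+\varepsilon$. Let $\psi$ be given by Proposition 1.

For compact $W\supset V$ put $B_W=e^{\|\psi\|_\infty}\Sigma(f;W,K)<\infty$. Cut each segment from $W$ to $\gamma W$ at its first and last intermediate visits to $K$, if there are any. This gives
$$\Sigma(f+\psi;W,\emptyset)\le B_W+B_W^2\bigl(1+\Sigma(f+\psi;V,\emptyset)\bigr)<\infty .$$
Thus $\delta(f+\psi)\le0$. By (E5), $I\le P_f(\mu)+3\varepsilon$, as required.

The case $\mu=0$ now shows that $\delta(f)<\infty$, so $P_f(\mu)$ is always finite by Lemma 2. For the reverse inequality, let $\psi\in C_c(Y)$. Lemma 2 and (E4) give
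$$P_f(\mu)+\int\psi\,d\mu\le|\mu|\,\delta(f+\psi),\qquad \delta_\infty(f)\le\delta(f+\psi).$$
Add $1-|\mu|$ times the second inequality to the first. $\square$

**Proof of Theorem A.** In a CAT(0) space, $t\mapsto\hat d(\phi_tc,\phi_tc')$ is a supremum of convex functions, so it is convex. Partition $V$ into finitely many sets $V^i$ of $\hat d$-diameter at most $\varepsilon'$. Two points of $V^i\cap T^{-n}\gamma V^j$ remain $\varepsilon'$-close during $[0,n]$. Since $GX\to\hat Y$ is uniformly continuous, (H) follows.

For $\mu\in\mathcal M_F$ we have $P_f(\mu)=P_F(\mu)$, so Theorem 3 gives (4). Finally, $P_F(\mu_j)\le\delta(f+\psi)-\int\psi\,d\mu_j$ for every $\psi\in C_c(Y)$. Let $j\to\infty$ and take the infimum over $\psi$ to obtain (5). $\square$

## 3. A criterion for the variational principle

The next result reduces the bound $\delta(f)\le s$ to a bound for a potential that is penalized on an arbitrarily large compact set.

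**Proposition 4.** *Let $f$ be bounded and continuous. Let $s\in\mathbb R$ satisfy $P_f(\nu)\le s$ for all invariant probability measures $\nu$. Suppose there is $\Delta\ge0$ such that, for every sufficiently large compact $V$, some compact $K'\subset Y$ satisfies*
$$\delta(f-\Delta1_{K'};V,pV)<s.$$
*Then $\delta(f)\le s$. In particular, if $Y$ is compact, then $\delta(f)\le\sup_\nu P_f(\nu)$.*

*Proof.* We may assume $s=0$. Fix a compact $W\subset Z$ and $\varepsilon>0$.

Let $\mu$ be invariant with $|\mu|\le1$. Choose a large $V\supset W$ as in (E3), such that $K=pV$ satisfies $\Delta\mu(Y\setminus\operatorname{int}K)<\varepsilon$. Take $K'$ from the hypothesis. By outer regularity there is $\chi\in C_c(Y)$ with
$$\chi\ge0,\qquad \chi=\Delta\text{ on }K'\setminus\operatorname{int}K,\qquad \int\chi\,d\mu<\varepsilon .$$
Off $K$ we have $f-\chi\le f-\Delta1_{K'}$, so $\delta(f-\chi;V,K)<0$. Also $P_{f-\chi}(\mu^K)\le0$.

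Apply Proposition 1 to $f-\chi$. Replace the resulting function by a continuous one using (E5), and subtract $\chi$. We obtain $\psi_\mu\in C_c(Y)$ with
$$\delta(f+\psi_\mu;W,\emptyset)\le0,\qquad\int\psi_\mu\,d\mu>-3\varepsilon .$$

The invariant measures of mass at most $1$ form a vaguely compact set. So there are finitely many of these functions, $\psi_1,\dots,\psi_k$, such that every such measure gives some $\psi_i$ an integral greater than $-3\varepsilon$.

For large $n$, every $y\in Y$ then satisfies $S_n\psi_i(y)>-3\varepsilon n$ for some $i$. Otherwise a vague limit of empirical measures, which is invariant, would contradict the previous paragraph. Hence
$$\Sigma_n(f;W,\emptyset)\le e^{3\varepsilon n}\sum_i\Sigma_n(f+\psi_i;W,\emptyset),$$
and $\delta(f;W,\emptyset)\le3\varepsilon$. This proves $\delta(f)\le0$.

If $Y$ is compact, then $pV=Y$ for large $V$, and $\delta(f;V,Y)=-\infty$. So the hypothesis holds with $\Delta=0$. $\square$

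## 4. Proof of Theorem B

We return to CAT(0) spaces. In §5 we show that each of (i) and (ii) implies the following coarse gluing property, which does not depend on the choice of $o$.

**(G)** For every $R$ there is $D$ with the following property. For all large $n$, the set $\{\gamma:|d(o,\gamma o)-n|\le R\}$ is a union of $e^{o(n)}$ classes. Whenever $\gamma_0,\dots,\gamma_{k-1}$ lie in one class, there are $\beta_i\in\Gamma$ and points $x_0,\dots,x_k$, lying in this order on a geodesic segment, such that
$$d(x_i,\beta_io)\le D,\qquad d(x_{i+1},\beta_i\gamma_io)\le D\qquad(0\le i<k).\tag{9}$$

Let $P_c(f)$ be the supremum of $P_f(\nu)$ over compactly supported $T$-invariant probability measures.

**Lemma 5.** *Assume (G). For every compact $V$ there is $D'$ with the following property. Let $f$ be continuous, $g$ locally bounded, and $\varepsilon>0$. Suppose that for all large $n$,*
$$S_ng(c)\le S_nf(c')+\varepsilon n$$
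*whenever $c\in\bigcup_\gamma V_{n,\gamma}$ and $d(c(t),c'(t))\le D'$ on $[0,n]$. Then $\delta(g;V,\emptyset)\le P_c(f)+\varepsilon$.*

*Proof.* Choose $R$ with $d(c(0),o)\le R/2$ for all $c\in V$. Let $D$ be the constant in (G) plus $1$, and put $D'=2R+3D$. We may assume $P_c(f)<\infty$. Below, $C$ denotes constants independent of $n$ and $k$.

Take $n$ large with $\Sigma_n(g;V,\emptyset)>0$; if there is no such $n$, there is nothing to prove. Put $u(\gamma)=\sup_{V_{n,\gamma}}e^{S_ng}$. There is a set $\mathcal C$, contained in one class, on which $u>0$ and for which
$$\sum_{\mathcal C}u\ge e^{-o(n)}\Sigma_n(g;V,\emptyset).$$

Let $\omega=(\gamma_0,\dots,\gamma_{k-1})\in\mathcal C^k$, extended periodically. Apply (G) to high powers of $\omega$, translate by $\Gamma$, and use the Arzelà–Ascoli theorem. After rounding times, we obtain a line $c_\omega$, increasing integers $t_i$, and elements $\beta_i$, with $t_0=0$ and $\beta_0=1$, such that (9) holds for $x_i=c_\omega(t_i)$ and all $i\in\mathbb Z$. In particular,
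$$|t_{i+1}-t_i-n|\le R+2D.$$
So $c_\omega$ belongs to the set $\Lambda$ of lines that stay within $n+R+3D$ of $\Gamma o$. This set is closed and invariant under $\Gamma$ and the flow, and $\Gamma\backslash\Lambda$ is compact. Put $V'=\{c\in\Lambda:d(c(0),o)\le D\}$. Then $c_\omega\in V'_{t_k,\beta_k}$.

*Weights.* By convexity, every $c\in V_{n,\gamma_i}$ is $D'$-close on $[0,n]$ to $\beta_i^{-1}T^{t_i}c_\omega$. Changing the length of the Birkhoff sum from $n$ to $t_{i+1}-t_i$ affects boundedly many terms, all evaluated within bounded distance of $\Gamma o$. Hence
$$\prod_{i<k}u(\gamma_i)\le\exp\bigl(S_{t_k}f(c_\omega)+k(\varepsilon n+C)\bigr).$$

*Multiplicity.* Fix $(t_k,\beta_k)$ and one line $c_*$ with these data. Every other line with these data is $2D$-close to $c_*$ on $[0,t_k]$. There are at most $C^k$ choices of the integers $t_1,\dots,t_{k-1}$. Given these, $\beta_io$ and $\beta_i\gamma_io$ lie within $3D$ of $c_*(t_i)$ and $c_*(t_{i+1})$ respectively. A ball of radius $3D$ contains $\beta o$ for boundedly many $\beta$. So at most $C^k$ words give the same pair $(t_k,\beta_k)$.

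It follows that
$$\Bigl(\sum_{\mathcal C}u\Bigr)^k\le e^{k(\varepsilon n+C)}\sum_{|t-kn|\le Ck}\Sigma_t(f;V',\emptyset).$$
Proposition 4, applied to $Z=\Lambda$, gives $\delta(f;V',\emptyset)\le P_c(f)$. Letting $k\to\infty$, we get $\log\sum_{\mathcal C}u\le n(P_c(f)+\varepsilon)+C$. Divide by $n$ and let $n\to\infty$. $\square$

We also use the following standard consequence of exponential convergence of geodesics in CAT($\kappa$) spaces with $\kappa<0$.

**(F)** For all $D',\eta>0$ there is $\ell$ with the following property. If $d(c(t),c'(t))\le D'$ on $[0,n]$, then for some $|\theta|\le\ell$ we have $\hat d(\phi_{t+\theta}c,\phi_tc')\le\eta$ for all $t\in[\ell,n-\ell]$.

For uniformly continuous $F$, (F) implies $S_nf(c)-S_nf(c')=o(n)$, uniformly over such pairs with $c\in\bigcup_\gamma V_{n,\gamma}$. Here $F$ need not be bounded, because the uncontrolled end pieces lie in a compact subset of $Y$.

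**Proof of Theorem B, given (G).** Lemma 2 gives $P(F)\le\delta(f)$. For the converse we may assume $P(F)<\infty$.

If $\nu$ is $T$-invariant, then $\bar\nu=\int_0^1(\phi_t)_*\nu\,dt$ is flow-invariant and has the same entropy. So $P_f(\nu)=P_F(\bar\nu)$ whenever $F$ is bounded or $\nu$ is compactly supported. In particular $P_c(f)\le P(F)$.

In case (b), Lemma 5 with $g=f$ gives $\delta(f)\le P(F)$.

In case (a), $f$ is also bounded and slowly oscillating. Put $\Delta=2\|f\|_\infty$, and take $s$ and $\varepsilon>0$ with $P(F)+\varepsilon<s$. Given $V$, take $D'$ from Lemma 5. If $K'$ is large enough, then $g=f-\Delta1_{K'}$ satisfies
$$g(c)\le f(c')+\varepsilon\quad\text{whenever }d(c(0),c'(0))\le D'.$$
Inside $K'$ this follows from the choice of $\Delta$, and outside $K'$ from slow oscillation. Lemma 5 gives $\delta(g;V,pV)\le\delta(g;V,\emptyset)<s$. Proposition 4 now gives $\delta(f)\le s$.

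Thus $\delta(f)=P(F)$ in both cases. Suppose this number is finite. Theorem A gives $P_\infty(F)\le\delta_\infty(f)$, so we may assume $\delta_\infty(f)>-\infty$. We penalize compact sets, as in [V, §4.3].

Choose $0\le\chi_j\in C_c(Y)$ equal to $1$ on the $j$-th member of a compact exhaustion. The potential $F-j\chi_j$ again satisfies (a) or (b). By what we have proved and (E4), $P(F-j\chi_j)\ge\delta_\infty(f)$. So there are probability measures $\nu_j\in\mathcal M_F$ with
$$P_F(\nu_j)-j\int\chi_j\,d\nu_j\ge\delta_\infty(f)-1/j .$$
Since $P_F(\nu_j)\le P(F)<\infty$, we get $\int\chi_j\,d\nu_j\to0$, so $\nu_j\to0$ vaguely. Hence $P_F(\nu_j)\to\delta_\infty(f)=P_\infty(F)$. Since entropy is affine, the measures $\mu+(1-|\mu|)\nu_j$ attain equality in (5). $\square$

## 5. Coarse gluing

### 5.1. Rank one groups

Assume (i). The argument is a version of Yang's extension lemma [Y].

Let $\eta\in\Gamma$ have rank one, with axis $\sigma$, and take $o=\sigma(0)$. We use two facts from [Ba, Lemmas III.3.1 and III.3.3].

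- There are $R_0$ and neighbourhoods $O^\pm$ of $\sigma(\pm\infty)$ in $X\cup\partial X$ such that every geodesic from $O^-$ to $O^+$ passes within $R_0$ of $o$.
- For $\xi\neq\sigma(\mp\infty)$, we have $\eta^{\pm m}\xi\to\sigma(\pm\infty)$ as $m\to\infty$.

Choose $\ell$ so large that $x\in O^\pm$ whenever $[o,x]$ passes within $R_0+1$ of $\sigma(\pm\ell)$. Choose open neighbourhoods $U^\pm$ of $\sigma(\pm\infty)$ such that $[o,x]$ passes within $1$ of $\sigma(\pm\ell)$ for all $x\in U^\pm\cap X$. Call $\gamma$ *straight* if $\gamma o\in U^+$ and $\gamma^{-1}o\in U^-$.

*There is a finite set $E\subset\Gamma$ such that, for all but finitely many $\gamma$, some $\alpha\gamma\alpha'$ with $\alpha,\alpha'\in E$ is straight.*

Suppose not. Then there are distinct $\gamma_j$ such that, for each fixed pair $\alpha,\alpha'$, the element $\alpha\gamma_j\alpha'$ is not straight for large $j$. Pass to a subsequence with $\gamma_j^{\pm1}o\to\xi^\pm\in\partial X$. Since $\Gamma$ has no fixed point in $\partial X$, the second fact provides $\alpha,\alpha'$ with $\alpha\xi^+\in U^+$ and $\alpha'^{-1}\xi^-\in U^-$. Then $\alpha\gamma_j\alpha'$ is straight for large $j$, a contradiction.

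Now let $|d(o,\gamma_io)-n|\le R$ with $n$ large, and let $\gamma_i'=\alpha_i\gamma_i\alpha'_i$ be straight. Put $\omega_i=\gamma'_0\cdots\gamma'_{i-1}$ and $y_i=\omega_io$. We claim that
$$d(y_m,[y_i,y_j])\le R_0\qquad(i\le m\le j).\tag{10}$$

We use induction on $j-i$. Let $i<m<j$. By induction, $y_{m+1}$ is within $R_0$ of $[y_m,y_j]$. By convexity, so is all of $[y_m,y_{m+1}]$. Hence $[y_m,y_j]$ passes within $R_0+1$ of $\omega_m\sigma(\ell)$, and $\omega_m^{-1}y_j\in O^+$. In the same way, $\omega_m^{-1}y_i\in O^-$. The first fact gives (10).

Choose $x_i\in[y_0,y_k]$ within $R_0$ of $y_i$. Then $d(x_i,x_{i+1})=n+O(1)$, and (10) gives $d(x_{i-1},x_{i+1})=2n+O(1)$. So for large $n$ the points $x_i$ are in order. The elements $\beta_i=\omega_i\alpha_i$ satisfy (9). This proves (G), with a single class.

### 5.2. Zariski dense groups

Assume (ii), and let $G=\mathrm{Isom}_0(X)$. Property (G) passes from a finite index subgroup to the whole group, so we may assume $\Gamma\subset G$.

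We use products of loxodromic elements, following Benoist [Be]; see [Sk] for a related construction of large free semigroups. Here we must also cancel the drift along flats, so that the product follows a single geodesic.

Let $\mathfrak a^+$ be a closed Weyl chamber in a Cartan subspace $\mathfrak a$ at $o$, and put $r=\dim\mathfrak a$. Let $\mathsf A=\exp\mathfrak a$, and let $\mathsf M$ be its centralizer in the stabilizer of $o$. Let $\mathsf N$ and $\mathsf U$ be the unipotent subgroups of the positive and negative roots. For $a\in\exp\mathfrak a^+$, the maps $v\mapsto a^{-1}va$ on $\mathsf N$ and $u\mapsto aua^{-1}$ on $\mathsf U$ do not expand in exponential coordinates.

The big cell $\Omega=\mathsf{UMAN}$ is Zariski open. Each $y\in\Omega$ has unique continuous coordinates
$$y=u(y)\,m(y)\,e^{\zeta(y)}\,v(y).$$

An element is *loxodromic* if it is conjugate to $me^\lambda$, with $m\in\mathsf M$ and $\lambda$ in the interior of $\mathfrak a^+$. By Benoist's theorem [Be; BQ, Chapter 7], the vectors $\lambda$ of the loxodromic elements of $\Gamma$ span $\mathfrak a$.

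**Lemma 6.** *For every compact $W\subset G$ there is a compact $Q_0\subset\mathsf{MAN}$ with the following property. For every compact $W'\subset G$ there are $b\in\exp(\operatorname{int}\mathfrak a^+)$ and a compact $U_0\subset\mathsf U$ such that*
$$w'\Gamma w\cap U_0\,b\,Q_0\ne\emptyset\qquad\text{for all }w'\in W',\ w\in W.$$

*Proof.* We start with a computation. Write $y=uzv$ and $y'=u'z'v'$ in $\mathsf U\cdot\mathsf{MA}\cdot\mathsf N$. Suppose $u,v,u',z',v'$ are bounded, and $\zeta(y)$ is within bounded distance of $\mathfrak a^+$. Let $m\in\mathsf M$, and let all simple roots tend to $+\infty$ on $H\in\mathfrak a^+$. In
$$v\,me^H u'=e^{H/2}\bigl[(e^{-H/2}ve^{H/2})\,m\,(e^{H/2}u'e^{-H/2})\bigr]e^{H/2},$$
the bracket is uniformly close to $m$. Decomposing it in $\Omega$ gives $vme^Hu'=u_1z_1e^Hv_1$, with $u_1,v_1$ close to $1$ and $z_1$ close to $m$. Thus
$$y\,me^Hy'=u(zu_1z^{-1})\cdot zz_1e^Hz'\cdot(z'^{-1}v_1z')v'.$$
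So this product lies in $\Omega$. Up to errors tending uniformly to zero, its coordinates $u,\zeta,v$ are $u(y)$, $\zeta(y)+H+\zeta(y')$ and $v(y')$.

Choose loxodromic elements $h_j=s_jm_je^{\lambda_j}s_j^{-1}\in\Gamma$ such that $\lambda_1,\dots,\lambda_r$ is a basis of $\mathfrak a$. By Zariski density, after conjugating them successively in $\Gamma$ we may assume that $y_j:=s_j^{-1}s_{j+1}\in\Omega$ for $1\le j<r$.

By Zariski density and compactness, for $w'\in W'$ and $w\in W$ we can choose $\alpha',\alpha\in\Gamma$ so that
$$y_0=w'\alpha's_1,\qquad y_r=s_r^{-1}\alpha w$$
lie in compact subsets of $\Omega$. These subsets depend only on $W'$ and only on $W$, respectively. Consider
$$y=w'\alpha'h_1^{k_1}\cdots h_r^{k_r}\alpha w=y_0(m_1e^{\lambda_1})^{k_1}y_1\cdots(m_re^{\lambda_r})^{k_r}y_r .$$
Apply the computation $r$ times. If all $k_j$ are large, then $y\in\Omega$, and $u(y)$, $v(y)$, $\zeta(y)$ are within $1$ of $u(y_0)$, $v(y_r)$, $\sum k_j\lambda_j+\sum\zeta(y_i)$ respectively.

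Take $b=\exp(t\sum\lambda_j)$, with $t$ large in terms of $W$ and $W'$. Let $k_j$ be the integer part of the $j$-th coordinate of $\log b-\sum\zeta(y_i)$ in the basis $(\lambda_j)$. Then all $k_j$ are large, and
$$\|\zeta(y)-\log b\|\le1+\sum\|\lambda_j\|.$$
So $y=u(y)\,b\,q$, where $u(y)$ is bounded and $q=m(y)e^{\zeta(y)-\log b}v(y)$ lies in a compact set depending only on $W$. $\square$

*Proof of (G).* Cover $\{H\in\mathfrak a^+:\|H\|\le n+R\}$ by $O(n^r)$ unit balls centred in $\mathfrak a^+$, and sort elements of $\Gamma$ by their Cartan projections. The elements of one class can be written
$$\gamma_i=w_i\,a\,w_i',$$
with a common $a\in\exp\mathfrak a^+$, and with $w_i,w_i'$ in a fixed compact set $W\ni1$. Put $w_k=1$.

Take $Q_0$ from Lemma 6, enlarged to contain $1$. Let $W'$ be the closure of
$$\{\tilde a^{-1}q\tilde aw:\ \tilde a\in\exp\mathfrak a^+,\ q\in Q_0,\ w\in W\}.$$
This set is compact. Take the corresponding $b$ and $U_0$, and put $\bar a=ab$.

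We construct $\beta_i\in\Gamma$, $g_i\in G$ and $q_i\in Q_0$ with
$$\beta_iw_i=g_i\bar a^{\,i}q_i .\tag{11}$$
Start with $\beta_0=q_0=1$ and $g_0=w_0$. Given (11), we have $\beta_i\gamma_i=g_i\bar a^{\,i}aw''$, where $w''=a^{-1}q_iaw_i'\in W'$. Lemma 6 gives $\alpha_i\in\Gamma$, $u_i\in U_0$ and $q_{i+1}\in Q_0$ with
$$w''\alpha_iw_{i+1}=u_i\,b\,q_{i+1}.$$
This equation confines $\alpha_i$ to a fixed compact set. Put
$$\beta_{i+1}=\beta_i\gamma_i\alpha_i,\qquad g_{i+1}=g_i\bar a^{\,i}(au_ia^{-1})\bar a^{-i}.$$
Then (11) holds for $i+1$.

For $i\le k$,
$$(g_i\bar a^{\,i})^{-1}g_k\bar a^{\,i}=\prod_{j=i}^{k-1}\bar a^{\,j-i}(au_ja^{-1})\bar a^{\,i-j}.$$
Since $b$ is regular, the factors tend to $1$ geometrically in $j-i$, uniformly in $a$. So these products are uniformly bounded.

The points $x_i=g_k\bar a^{\,i}o$ lie in order on a geodesic. By (11), $d(x_i,\beta_io)$ is uniformly bounded. So is $d(\beta_i\gamma_io,\beta_{i+1}o)=d(o,\alpha_io)$. This gives (9), and completes the proof of Theorem B. $\square$

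## 6. Proof of Theorem C

The function $e\mapsto\delta_e$ is upper semicontinuous and bounded above. We claim that for $u\in C(\overline M)$,
$$\delta_\infty(u\circ\pi)=\max_{e\in\mathcal E}\bigl(\delta_e+u(e)\bigr).\tag{12}$$

For the lower bound, fix a compact $K\subset Y$ and an end $e$. Count only segments that stay in a neighbourhood of $e$ which misses $\pi K$ and on which $u\ge u(e)-\varepsilon$.

For the upper bound, let $s$ exceed the maximum. Cover $\mathcal E$ by finitely many open sets $U_i$, whose boundaries are compact subsets of $M$, with $\delta_{U_i}+\sup_{U_i}u<s$. Let $K$ be the preimage in $Y$ of the closed $1$-neighbourhood of the compact set $\bigcup\partial U_i\cup(M\setminus\bigcup U_i)$. A segment that avoids $K$ at the times $1,\dots,n-1$ lies in a single $U_i$ at those times. Hence $\delta_\infty(u\circ\pi)\le s$, which proves (12).

The function $u\circ\pi$ is slowly oscillating. Its time-one average therefore differs from it by a function vanishing at infinity, and has the same $\delta_\infty$ by (E4).

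Suppose $u(e)\ge\delta_e$ for all $e$. Then (12) and Theorem A, applied to $F=-u\circ\pi$, give
$$\limsup_j\Bigl(h(\mu_j)-\int u\,d\pi_*\mu_j\Bigr)\le h(\mu)-\int u\,d\pi_*\mu .$$
That is, $\limsup_j h(\mu_j)\le h(\mu)+\int u\,d\lambda$. By upper semicontinuity, the infimum of $\int u\,d\lambda$ over such $u$ is $\int\delta_e\,d\lambda$. This proves the inequality.

Now assume (i) or (ii), and let $\delta_e>-\infty$. Fix a metric on $\overline M$, and apply Theorem B and (12) to $u=-j\operatorname{dist}(\cdot,e)$. We obtain invariant probability measures $\nu_j$ with
$$h(\nu_j)-j\int\operatorname{dist}(\cdot,e)\,d\pi_*\nu_j\ge\delta_e-1/j .$$
Since $h(\nu_j)\le\delta(0)$, the measures $\pi_*\nu_j$ converge to the point mass at $e$, and $\liminf_j h(\nu_j)\ge\delta_e$.

Adding suitable multiples of such sequences to $\mu$ gives equality when $\lambda$ is finitely supported. For general $\lambda$, partition $\mathcal E$ into finitely many small clopen sets, and move the mass of each to a point of it where $\delta_e$ is largest. This approximates $\lambda$ without decreasing the integral. A diagonal argument finishes the proof. $\square$

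## 7. Proof of Corollary D

Let $M=\Gamma\backslash X$ be non-elementary and pinched negatively curved. Let $F$ be bounded and uniformly continuous. The metric used in [V] is at most a constant times $\hat d$, so $F$ is uniformly continuous in our sense.

We recall [V, Definition 2.15]. Let $\widetilde\Omega$ be the set of lines with both endpoints in the limit set. Let $W\subset GX$ be open and relatively compact, meeting $\widetilde\Omega$, and let $Q\subset GX$ be compact. The set $\Gamma^W_Q(D)$ consists of those $\gamma$ for which there are an integer $m\ge2D$ and a line $c\in W\cap\widetilde\Omega$ such that

- $\phi_tc\notin\Gamma Q$ for $t\in[D,m-D]$, and
- $\phi_tc\in\gamma W$ for some $t\in(m-1,m]$.

Let $\delta^F_\Gamma(Q,W,D)$ be the critical exponent of the series $\sum_{\gamma\in\Gamma_Q^W(D)}\exp\int_o^{\gamma o}(F-s)$. Then
$$\delta^F_{\Gamma,\infty}=\inf_Q\sup_D\delta^F_\Gamma(Q,W,D).$$
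This number does not depend on $W$ or $o$ [V, §2.4].

By Theorem A it suffices to prove $\delta_\infty(f)\le\delta^F_{\Gamma,\infty}$. Take $o$ and $R_0$ as in §5.1, and put $W=\{c:d(c(0),o)<R_0+1\}$. Given $Q$, let $K$ be the image in $Y$ of the lines whose footpoint is within $2$ of a footpoint of $Q$. Fix a compact $V$.

Let $n$ be large, and let $c\in V_{n,\gamma}$ avoid $K$ at the times $1,\dots,n-1$. Let $\gamma'=\alpha\gamma\alpha'$ be straight, with $\alpha,\alpha'\in E$. By (10), the segments $[\gamma'^{-i}o,\gamma'^io]$ subconverge to a line $c'\in W\cap\widetilde\Omega$, with $\phi_tc'\in\gamma'W$ for some $t=n+O(1)$.

The lines $c'$ and $\alpha c$ stay a bounded distance apart on $[0,n]$. By (F), $\phi_tc'\notin\Gamma Q$ for $t\in[0,n]$, except within bounded time of $0$ and $n$. Hence $\gamma'\in\Gamma^W_Q(D)$, with $D$ independent of $n$, $\gamma$ and $c$. Moreover, again by (F),
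$$\int_o^{\gamma'o}F=S_nf(c)+o(n),\qquad d(o,\gamma'o)=n+O(1).$$
The map $(n,\gamma)\mapsto\gamma'$ has fibres of bounded size. Therefore $\delta(f;V,K)\le\delta^F_\Gamma(Q,W,D)$. Take the supremum over $V$ and then the infimum over $Q$. $\square$
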